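\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Anomalous dissipation and viscous selection]{Anomalous dissipation and viscous selection in free-boundary Navier--Stokes flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the vanishing viscosity limits of the unforced two-dimensional free-boundary Navier--Stokes equations for a rotationally symmetric liquid ring, beyond the time at which the cavity of the Euler flow collapses. The initial datum does not depend on the viscosity. For smooth data the limit exists and exhibits anomalous dissipation: the dissipation measure converges to a Dirac mass at the collapse point, whose weight is the concentrated kinetic energy. The same limit is selected whenever the initial circulation vanishes faster than the power $2/5$ of the distance to the cavity. This exponent is sharp. For each $\alpha<2/5$ and a generic profile in the little H\"older space of order $\alpha$, the inviscid limit does not exist. Its subsequential limits include a rebound with every restitution coefficient and a reopening of the cavity after every waiting time. The proof combines a monotone quantity for the flux with barriers for the circulation in a material coordinate.
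\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{The equations and the main result}

Let a liquid of unit density and viscosity $\nu>0$ fill a bounded domain $\Omega_t\subset\R^2$. In the absence of external forces and surface tension, its velocity $u$ and pressure $p$ obey
\begin{equation}\label{NS}
\begin{cases}
\partial_tu+(u\cdot\nabla)u+\nabla p=\nu\Delta u,\quad \nabla\cdot u=0,&x\in\Omega_t,\\
(2\nu D(u)-pI)n=0,\quad \mathcal V=u\cdot n,&x\in\partial\Omega_t.
\end{cases}
\end{equation}
Here $D(u)$ is the symmetric gradient, $n$ is the outer unit normal, and $\mathcal V$ is the normal velocity of the boundary. We extend $u$ by zero outside the liquid. Kinetic energy is lost through the dissipation measure
\[
\mu^\nu=2\nu\,\mathbf 1_{\Omega_t}|D(u)|^2\,dx\,dt .
\]

Two basic questions about the limit $\nu\to0$ concern the times after the Euler flow has broken down. Can an unforced flow with a fixed smooth datum dissipate an amount of energy that does not tend to zero? Does the limit exist, so that viscosity selects one continuation of the Euler flow? We answer both for \eqref{NS}. The first answer is yes. The second is no in general, and for a liquid ring we find the exact regularity threshold.

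In polar coordinates $(r,\theta)$, consider rings of area $\pi$ and rotationally symmetric velocities:
\begin{equation}\label{ansatz}
\Omega_t=\{A(t)<r^2<A(t)+1\},\qquad
u=\frac{-q(t)e_r+\Gamma(t,S)e_\theta}{r},\qquad S=r^2-A(t)\in[0,1].
\end{equation}
Thus $a=\sqrt A$ is the radius of the cavity, $2\pi q$ is the inward flux, and $2\pi\Gamma$ is the circulation. Throughout the paper we fix $A(0)=A_0>0$ and $q(0)=q_0>0$. For each continuous profile $\Gamma(0,\cdot)=\Gamma_0$ and each $\nu>0$, the system \eqref{NS} has a unique solution $u^\nu$ of the form \eqref{ansatz}. It is global, it is smooth for $t>0$, and its cavity never closes (Lemma~\ref{lem:wp}).

To describe the inviscid flow, set
\[
L(A)=\log\Bigl(1+\frac1A\Bigr),\qquad
V(A)=\int_0^1\Gamma_0(S)^2\Bigl(\frac1S-\frac1{S+A}\Bigr)dS .
\]
We call a continuous profile $\Gamma_0$ \emph{admissible} if $|\Gamma_0(S)|\le CS^\alpha$ for some $\alpha>0$ and
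\[
X_*^2:=q_0^2L(A_0)-V(A_0)>0 .
\]
The first condition implies that there is no circulation around the cavity. The second says that the centrifugal force cannot stop the inward motion. Take $X_*>0$, and put
\[
E_c=\frac\pi2X_*^2,\qquad
\mathcal T_\eta(A)=\frac12\int_0^A\Bigl(\frac{L(\xi)}{\eta^2X_*^2+V(\xi)}\Bigr)^{1/2}d\xi,\qquad
T=\mathcal T_1(A_0).
\]
The Euler flow has $\Gamma=\Gamma_0$ and $\mathcal T_1(A(t))=T-t$. Its cavity collapses at time $T$, when the kinetic energy $E_c$ concentrates at the origin.

This flow has a one-parameter family of continuations. For $s\in[-\infty,1]$, write $s_\pm=\max(\pm s,0)$ and define $A_s$ by
\begin{equation}\label{As}
\begin{cases}
\mathcal T_1(A_s(t))=T-t,&0\le t\le T,\\
A_s(t)=0,&T\le t\le T+s_-,\\
\mathcal T_{s_+}(A_s(t))=t-T-s_-,&t>T+s_- .
\end{cases}
\end{equation}
If $\Gamma_0\equiv0$ and $s\le0$, set $A_s=0$ after time $T$. Let $u_s$ be the field \eqref{ansatz} with $A=A_s$, $q=-A_s'/2$ and $\Gamma=\Gamma_0$. Each $u_s$ is a weak solution of the Euler equations (Lemma~\ref{lem:weak}), and its energy drops by $(1-s_+^2)E_c$ at time $T$. For $s>0$ the cavity rebounds with restitution coefficient $s$. For $s<0$ the liquid rotates as a filled disk for a time $|s|$, after which the cavity reopens. For $s=-\infty$ the disk persists forever.

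We say that solutions $u^\nu$ \emph{converge to} $u_s$ if $A^\nu\to A_s$ locally uniformly and
\[
u^\nu(t)\to u_s(t)\ \text{ in }L^2(\R^2)\text{ for every }t\ne T,\qquad
\mu^\nu\rightharpoonup(1-s_+^2)E_c\,\delta_{(T,0)} .
\]
The measures converge weakly on $[0,\tau]\times\R^2$ for every $\tau>T$. For $0<\alpha<1$, let $\mathcal X_\alpha$ be the closure in $C^\alpha[0,1]$ of the smooth functions that vanish at $S=0$. Let $\mathcal U_\alpha\subset\mathcal X_\alpha$ be the nonempty open set of admissible profiles.

\begin{theorem}\label{thm:main}
For admissible profiles $\Gamma_0$ independent of $\nu$, the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Every sequence $\nu\to0$ has a subsequence along which $u^\nu$ converges to $u_s$ for some $s\in[-\infty,1]$.

\item Suppose that $\Gamma_0(S)=o(S^{2/5})$ as $S\downarrow0$, as is the case for every smooth admissible profile. Then $u^\nu$ converges to $u_{-\infty}$ as $\nu\to0$. For every $\tau>T$,
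\begin{equation}\label{anomaly}
\lim_{\nu\to0}2\nu\int_0^\tau\!\!\int_{\Omega_t}|D(u^\nu)|^2\,dx\,dt=E_c>0,\qquad
\lim_{\nu\to0}\nu^2\log\frac1{a^\nu(\tau)}=\frac{E_c}{16\pi}.
\end{equation}
If $\Gamma_0\equiv0$, the solutions with $\nu\le1$ are also bounded in $L^3(0,\tau;B^\sigma_{3,\infty}(\R^2))$ for each $0<\sigma<1/3$.

\item Let $0<\alpha<2/5$. For every $\Gamma_0$ in a dense $G_\delta$ subset of $\mathcal U_\alpha$, the flows $u_s$, $s\in[-\infty,1]$, are pairwise distinct, and each of them is the limit of $u^\nu$ along some sequence $\nu\to0$.

\item Let $\Gamma_0$ be Lipschitz. If $\Gamma_0^\nu$ is continuous and $\|\Gamma_0^\nu-\Gamma_0\|_\infty=o(\nu^{1/5})$, the solutions with profiles $\Gamma^\nu_0$ converge to $u_{-\infty}$. For every $0<\beta<2/5$ and $s\in[-\infty,1]$, there are constants $0\le c_\nu\le\nu^{\beta/2}$ such that the solutions with profiles $\Gamma_0+c_\nu$ converge to $u_s$.
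\end{enumerate}
\end{theorem}

\begin{remark}
Every element of $\mathcal X_\alpha$ is $o(S^\alpha)$. Hence the inviscid limit exists for all profiles in $\mathcal U_\alpha$ if and only if $\alpha\ge2/5$. Below the threshold, one fixed datum dissipates every amount of energy in $[0,E_c]$ along a suitable sequence of viscosities. By \textup{(iv)}, the same range is obtained from the analytic datum $-q_0x/|x|^2$ through perturbations that tend to zero in every $C^k$ norm.
\end{remark}

\begin{remark}
The exponent comes from a competition at the inner boundary. If $\Gamma_0$ behaves like $S^\alpha$, diffusion brings a circulation of size $\gamma=\nu^{\alpha/2}$ to the cavity before time $T$. This circulation would reverse the motion at $L\approx\gamma^{-2}$. The stress-free condition removes it at $L\approx\nu^{-2/5}$. The two scales agree when $\alpha=2/5$.
\end{remark}

\begin{remark}
The free boundary and the rotational symmetry are essential to the proof. The theorem does not decide the corresponding questions on the torus or in a fixed container. It makes no assertion about nonsymmetric perturbations or positive surface tension.
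\end{remark}

\subsection{Related work}

Bru\`e and De Lellis \cite{BD} proved anomalous dissipation for the three-dimensional Navier--Stokes equations with forces depending on the viscosity. Onsager-critical examples and further forced constructions appear in \cite{BCCDS,CP,Li}. Bardos, Boutros and Titi \cite{BBT} obtained an anomaly of energy or enstrophy for a hydrostatic model with horizontal viscosity, and they record the unforced Navier--Stokes problem as open. In two dimensions and in fixed domains, the known results go the other way: dissipation vanishes on the torus under weak assumptions on the vorticity \cite{CLLS,DP}, and away from a wall under local bounds \cite{BLL}. In Theorem~\ref{thm:main}(ii) the flow is planar, the viscosity is the usual one, and no energy is supplied.

Vanishing viscosity selects a unique limit for three-dimensional shear flows \cite{BTW} and for circularly symmetric flows in a fixed disk or annulus \cite{LMNT}. Colombo, Crippa and Sorella \cite{CCS} showed that selection can fail for passive scalars and for forced flows. For free surfaces, Masmoudi and Rousset \cite{MR} and Wang and Xin \cite{WX} justified the inviscid limit on intervals where the Euler flow is regular. We know of no earlier theorem for \eqref{NS} that identifies the limit after an Euler singularity in a flow with vorticity.

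The viscous rotating ring was studied by Bytev \cite{Byt} and Pukhnachov \cite{Puk}. Its reduction to one parabolic equation and two ordinary differential equations, and its solvability for smooth data, belong to that work. The effect of dissipation on collapsing cavities is reviewed by Zababakhin \cite{Zab}. It is known from the study of imploding liners that viscosity arrests a nonrotating cylindrical shell and turns its kinetic energy into heat; see Matyushkin and Trishin \cite{MT}. When $\Gamma_0\equiv0$, formula \eqref{anomaly} follows from the elementary first integral behind this fact, and we claim no novelty for that computation. The new results concern the interaction of the collapse with rotation, where the flow is no longer explicit.

Luo and Yang \cite{LY1} constructed three-dimensional Euler flows in which a tubular cavity collapses onto a circle. They also gave a weak continuation that fills the cavity and discards the concentrated energy. The flow $u_{-\infty}$ is the planar counterpart of that continuation, and part (ii) shows that viscosity selects it. Their rotational construction \cite{LY2} follows the vorticity in the coordinate $r^2-a^2$ and separates the flux energy from the rotational energy. We use both devices.

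\subsection{Proof strategy}
The argument has four steps.

\step{Step 1. A monotone quantity.}
In the variable $S$, the circulation solves a heat equation with a Robin coefficient $1/A$ at the cavity. It acts on the flux through the centrifugal force. The quantity $Z=(q+4\nu)\sqrt L$ is nonincreasing, and it is constant when there is no rotation.

\step{Step 2. Compactness.}
The radius has at most one turning point. Together with a Hardy inequality, this prevents energy from staying hidden near the origin for a positive time. Every limit is therefore one of the flows $u_s$.

\step{Step 3. Arrest and rebound.}
If the circulation near the cavity is $o(\nu^{1/5})$, a supersolution shows that it decays before it can absorb the flux energy. If it has size $\nu^{\beta/2}$ with $\beta<2/5$, a second barrier shows that it stays almost constant. The centrifugal force is then almost conservative, and the cavity rebounds elastically.

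\step{Step 4. Intermediate limits.}
Below the threshold both behaviours are dense. Baire's theorem gives profiles that show both, along different sequences of viscosities. Continuity in $\nu$ then yields every intermediate continuation.

\step{Organization of the paper.}
Section~\ref{sec:red} contains the reduced system and the circulation estimates. Section~\ref{sec:comp} classifies the limits. Section~\ref{sec:flux} proves the criteria for arrest and rebound, and Section~\ref{sec:end} completes the proof of Theorem~\ref{thm:main}.

\section{Reduction and circulation estimates}\label{sec:red}

\subsection{The reduced system and scalar identities}

Write $\lambda=S+A=r^2$, and let $U=\Gamma/\lambda$ be the angular velocity. Set
\[
K=\frac1{A(1+A)}=-\frac{dL}{dA},\qquad F=\int_0^1U^2\,dS,\qquad G=\int_0^1\lambda^2U_S^2\,dS .
\]
Primes on functions of time denote time derivatives. The kinematic condition is $A'=-2q$, so $S$ is constant along particle paths. The radial momentum equation reads $p_r=q'/r+(q^2+\Gamma^2)/r^3$. The stress condition requires $p=2\nu q/r^2$ and $U_S=0$ on both circles. After integration of $p_r$ across the ring, \eqref{NS} becomes
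\begin{gather}
A'=-2q,\qquad Lq'+Kq^2+4\nu Kq+F=0,\label{ode}\\
P\Gamma:=\Gamma_t-4\nu\lambda\Gamma_{SS}=0,\qquad \Gamma_S=\Gamma/\lambda\quad\text{at }S=0,1.\label{pde}
\end{gather}
Note that $\lambda\Gamma_{SS}=(\lambda^2U_S)_S$. Define
\[
X=q\sqrt L,\qquad Z=X+4\nu\sqrt L,\qquad \E=X^2+\int_0^1\frac{\Gamma^2}\lambda\,dS .
\]
The kinetic energy is $\pi\E/2$, and $2\nu\int|D(u)|^2dx=4\pi\nu(Kq^2+G)$. Since $dL/dt=2qK$, equations \eqref{ode} and \eqref{pde} give
\begin{align}
X'&=-\frac F{\sqrt L}-\frac{4\nu K}LX,& (X^2)'&=FA'-8\nu Kq^2,\label{X}\\
Z'&=-\frac F{\sqrt L},& (Z^2)'&=FA'-8\nu F,\label{Z}\\
\E'&=-8\nu(Kq^2+G).\label{energy}
\end{align}
The last identity uses the product of \eqref{pde} with $2U$.

By the first equation in \eqref{X}, $X\exp(\int_0^t4\nu K/L)$ is nonincreasing. Hence there is $t_\nu\in(0,\infty]$ such that $q>0$ before $t_\nu$ and $q\le0$ afterwards. In particular, $A$ has at most two intervals of monotonicity. On any interval $J$ where $A$ is monotone, $Kq^2\,dt=|X|\,|d\sqrt L|$, so
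\begin{equation}\label{raddiss}
\int_JKq^2\,dt\le\Bigl(\E(0)\max_JL\Bigr)^{1/2}.
\end{equation}

We use the following comparison principle on $[t_0,t_1]\times[0,R]$, $R\le1$. Let $w$ be continuous, and of class $C^{1,2}$ for $t>t_0$. Suppose that $Pw\ge0$ and $w(t_0,\cdot)\ge0$. At $S=0$, assume one of the conditions $w\ge0$, $-w_S\ge0$ or $-w_S+w/A\ge0$. At $S=R$, assume either $w\ge0$, or $R=1$ and $w_S-w/\lambda\ge0$. Then $w\ge0$. Indeed, if $\lambda\le\Lambda$, the positive function
\begin{equation}\label{w0}
w_0=e^{20\nu\Lambda t}(2-S+4S^2)
\end{equation}
satisfies all these inequalities strictly. For $\zeta>0$, the function $w+\zeta w_0$ therefore cannot have a first zero.

\begin{lemma}\label{lem:wp}
For $\nu>0$ and $\Gamma_0\in C[0,1]$, the system \eqref{ode}--\eqref{pde} has a unique global solution with $A>0$ and $\Gamma\in C_tL^2\cap L^2_{t,\rm loc}H^1$. It is continuous up to $t=0$ and smooth for $t>0$. It satisfies
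\begin{equation}\label{growth}
|A'|\le2\sqrt{\E(0)(1+A)} .
\end{equation}
The function $A$ depends continuously on $(\nu,\Gamma_0)$, locally uniformly in time.
\end{lemma}

\begin{proof}
For a given positive continuous $A$, the weak form of \eqref{pde} is
\[
\langle\Gamma_t,\varphi\rangle+4\nu\int_0^1(\lambda\Gamma_S-\Gamma)\varphi_S\,dS=0,\qquad\varphi\in H^1(0,1).
\]
Its bilinear form is bounded and satisfies G\aa rding's inequality. Hence it has a unique solution in $C_tL^2\cap L^2_tH^1$ for $L^2$ data \cite[Chapter~3]{LM}. Test the difference of two such equations with the difference of the solutions. As long as $\nu$ and $A$ stay in compact subsets of $(0,\infty)$ and the data are bounded, Gronwall's inequality gives
\[
\|\Gamma_1-\Gamma_2\|_{C_tL^2}\le C\bigl(\|\Gamma_1(0)-\Gamma_2(0)\|_{L^2}+|\nu_1-\nu_2|+\|A_1-A_2\|_\infty\bigr).
\]
The force $F$ is locally Lipschitz in $(A,\Gamma)\in(0,\infty)\times L^2$. The integral form of \eqref{ode} is thus a contraction for short times. This gives local existence, uniqueness and continuous dependence.

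Since $F$ is continuous, $A\in C^2$. Schauder estimates \cite[Chapter~IV]{LSU} for \eqref{pde}, alternated with \eqref{ode}, give smoothness for $t>0$. To obtain continuity at $t=0$, keep $A$ fixed and approximate $\Gamma_0$ uniformly by smooth data satisfying the boundary conditions. Comparison with \eqref{w0} shows that the corresponding solutions converge uniformly.

Finally, \eqref{energy} gives $|X|\le\sqrt{\E(0)}$, and $L\ge1/(1+A)$ then gives \eqref{growth}. By \eqref{Z}, $4\nu\sqrt L=Z-X\le Z(0)+\sqrt{\E(0)}$. Thus $A$ is bounded away from zero, and the solution is global.
\end{proof}

\subsection{Diffusion in the material coordinate}

From now until the end of Section~\ref{sec:flux}, we allow continuous profiles $\Gamma_0^\nu$ that depend on $\nu\le1$. We assume that $\Gamma_0$ is admissible and that, for some $\alpha\in(0,1]$,
\begin{equation}\label{H}
\Gamma_0^\nu\to\Gamma_0\ \text{ uniformly},\qquad |\Gamma_0^\nu(S)|\le C(S+\sqrt\nu)^\alpha .
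\end{equation}
We usually omit the superscript $\nu$. Fix $\tau>T$ and $M\ge\sup_\nu\E(0)$. By \eqref{growth}, there is $\Lambda$ independent of $\nu$ such that $\lambda\le\Lambda$ on $[0,\tau]$. The positive constants $c$ and $C$ below may depend on $\tau$ but not on $\nu$.

\begin{lemma}\label{lem:bound}
Let $g$ solve the linear problem \eqref{pde} with the coefficient $A=A^\nu$. If $|g(0,S)|\le B(S+\sqrt\nu)^\beta$ with $0<\beta\le1$, then
\begin{equation}\label{holder}
|g(t,S)|\le C(\Lambda,\tau)B(S+\sqrt\nu)^\beta,\qquad 0\le t\le\tau .
\end{equation}
Moreover, $\Gamma^\nu\to\Gamma_0$ locally uniformly on $[0,\tau]\times(0,1)$.
\end{lemma}

\begin{proof}
Comparison with \eqref{w0} gives $|g|\le CB$. The function $w=(S^2+\nu+8\nu\Lambda t)^{\beta/2}$ satisfies $Pw\ge0$, $w_S(t,0)=0$ and $w(t,1)\ge1$. Hence $|g|\le CBw$, which proves \eqref{holder}.

Next let $S_0$ range over a compact subset of $(0,1)$, and fix $\zeta>0$. The function
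\[
w=\zeta+C_\zeta\bigl((S-S_0)^2+8\nu\Lambda t\bigr)
\]
satisfies $Pw\ge0$. For large $C_\zeta$ and small $\nu$, it dominates $|\Gamma^\nu-\Gamma_0(S_0)|$ at $t=0$ and at $S=0,1$. Thus $|\Gamma^\nu(t,S_0)-\Gamma_0(S_0)|\le\zeta+8C_\zeta\nu\Lambda\tau$.
\end{proof}

We record three consequences. Let $V_\alpha$ be the function $V$ associated with the profile $S^\alpha$. It is continuous and increasing, and $V_\alpha(0)=0$. By \eqref{holder}, $\Gamma^2\le C(S^{2\alpha}+\nu^\alpha)$. If $A$ is monotone on $J$ with values in $[A_1,\delta]$, it follows that
\begin{equation}\label{work}
\int_JF|A'|\,dt\le C\bigl(V_\alpha(\delta)+\nu^\alpha L(A_1)\bigr).
\end{equation}
Integration by parts gives $F=[\lambda U^2]_0^1-2\int_0^1\lambda UU_S\,dS$. Since $\Gamma(t,1)$ is bounded, we obtain the Hardy inequality
\begin{equation}\label{hardy}
F\le4G+C .
\end{equation}
In particular, $\nu\int_0^\tau F\,dt\le C$ by \eqref{energy}. Use $\Gamma^2/\lambda\le\nu^2U^2$ where $\lambda\le\nu^2$, and use \eqref{holder} where $\lambda>\nu^2$. This yields
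\begin{equation}\label{tight}
\int_0^\tau\!\!\int_0^\delta\frac{\Gamma^2}\lambda\,dS\,dt\le C\bigl(\nu+\delta^{2\alpha}+\nu^\alpha\log(1+\nu^{-2})\bigr).
\end{equation}

The next estimate bounds the total effect of a boundary flux of size $1/A$. For a starting time $t_0$, put
\[
N(t)=\int_{t_0}^t\frac{|A'|}A\,dt',\qquad I(t)=\int_{t_0}^t\frac{dt'}A .
\]
Let $z$ be continuous on $[t_0,t_1]\times[0,R]$ and of class $C^{1,2}$ for $t>t_0$.

\begin{lemma}\label{lem:layer}
Suppose that $Pz\le0$, that $z\le0$ at $t=t_0$ and at $S=R$, and that $-z_S\le B/A$ at $S=0$, where $B\ge0$. Then, for every $0<\varepsilon\le1$,
\[
z(t,S)\le B\Bigl(\varepsilon+\varepsilon N(t)+\frac{4\nu}\varepsilon I(t)\Bigr).
\]
\end{lemma}

\begin{proof}
Set $y=S/(\varepsilon A)$ and $w=\varepsilon e^{-y}+\varepsilon N+4\nu I/\varepsilon$. Then $w\ge0$ and $-w_S(t,0)=1/A$. Since $\lambda=A(1+\varepsilon y)$,
\[
Pw=\frac\varepsilon A\bigl(|A'|+ye^{-y}A'\bigr)+\frac{4\nu}{\varepsilon A}\bigl(1-(1+\varepsilon y)e^{-y}\bigr)\ge0 .
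\]
The comparison principle gives $z\le Bw$.
\end{proof}

\section{Euler continuations and compactness}\label{sec:comp}

Where $A>0$, the inviscid equations with $\Gamma=\Gamma_0$ are
\begin{equation}\label{euler}
A'=-\frac{2X}{\sqrt L},\qquad X'=-\frac1{\sqrt L}\frac{dV}{dA}.
\end{equation}
They conserve $X^2-V(A)$, which leads to the quadratures in \eqref{As}. If $\Gamma_0\not\equiv0$, then $V(A)\ge cA$ for $A\le1$, so $\mathcal T_0$ is finite. Write $X_s$ for the value of $X$ along $u_s$, with $X_s=0$ where $A_s=0$. Then $X_s\le0$ after time $T$, and $X_s(t)\to-s_+X_*$ as $t\downarrow T$. With $W=\int_0^1\Gamma_0^2\,dS/S$, the quantity $\E$ for $u_s$ equals $W+X_*^2$ before $T$ and $W+s_+^2X_*^2$ afterwards.

\begin{lemma}\label{lem:weak}
For each $s$ there is a pressure $p_s\in L^1_{\rm loc}$, vanishing outside the liquid, such that
\[
\partial_t\mathbf 1_{\Omega_t}+\operatorname{div}u_s=0,\qquad
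\partial_tu_s+\operatorname{div}(u_s\otimes u_s)+\nabla p_s=0
\quad\text{in }\mathcal D'((0,\infty)\times\R^2).
\]
\end{lemma}

\begin{proof}
In the liquid, set
\[
p_s=-\int_r^{\sqrt{1+A}}\Bigl(\frac{q'}\xi+\frac{q^2+\Gamma_0(\xi^2-A)^2}{\xi^3}\Bigr)d\xi .
\]
Where $A>0$, this vanishes on both circles by \eqref{euler}, and the equations hold by construction. There $q'\le0$, and $q=X/\sqrt L\to0$ whenever $A\to0$. Hence $q$ is continuous and $q'\in L^1_{\rm loc}$. Fubini's theorem gives $\|p_s(t)\|_{L^1}\le C(|q'|+\E)$ on bounded time intervals.

On $(T,T+s_-)$ the flow is a steady circular flow away from the origin. The tensor $u_s\otimes u_s+p_sI$ is integrable and even in $x$, so only the odd part of a test field contributes. That part vanishes at the origin, and a cutoff removes the point $x=0$. Finally, $|u_s|\le C/r$ shows that $u_s$ is continuous in time with values in $L^1$. No terms therefore arise at the times $T$ and $T+s_-$.
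\end{proof}

\begin{proposition}\label{prop:comp}
Under \eqref{H}, every sequence $\nu\to0$ has a subsequence along which $u^\nu$ converges to some $u_s$. Along this subsequence, $X^\nu(t)\to X_s(t)$ for every $t\ne T$.
\end{proposition}

\begin{proof}
We identify the radius first, and then obtain strong convergence from the energy.

\step{Step 1. The limiting radius.}
By \eqref{growth}, a subsequence of $A^\nu$ converges locally uniformly to some $A\ge0$. On compact subsets of $\{A>0\}$, Lemma~\ref{lem:bound} gives $F^\nu\to(dV/dA)(A)$ uniformly, and the viscous term in \eqref{X} tends to zero. Hence $X^\nu$ converges there, and the limit solves \eqref{euler}. By uniqueness for \eqref{euler}, $\mathcal T_1(A(t))=T-t$ on $[0,T]$.

For $t_1<t_2<t_3$ we have $A^\nu(t_2)\le\max(A^\nu(t_1),A^\nu(t_3))$. Taking $t_1=T$ shows that $A$ is nondecreasing after $T$. Let $[T,T+\vartheta]$ be its zero set, where $0\le\vartheta\le\infty$. If $\vartheta=\infty$, put $\eta=0$. Otherwise $X$ is nonincreasing on $(T+\vartheta,\infty)$, and it is negative at times arbitrarily close to $T+\vartheta$. Thus $X<0$ on that interval, and $X^2-V(A)=\eta^2X_*^2$ for some $\eta\ge0$. Consequently $\mathcal T_\eta(A(t))=t-T-\vartheta$.

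\step{Step 2. The limiting energy.}
By Step 1, $\E^\nu(t)$ tends to $W+X_*^2$ for $t<T$ and to $W+\eta^2X_*^2$ for $t>T+\vartheta$. Since $\E^\nu$ is nonincreasing, $\eta\le1$.

Suppose that $\vartheta>0$, and let $J\subset(T,T+\vartheta)$ be a compact interval. For every $\delta>0$ and small $\nu$, we have $A^\nu\le\delta$ on $J$. There are at most two intervals of monotonicity, so
\[
\int_J(X^\nu)^2\,dt=\frac12\int_J|X^\nu|\sqrt{L(A^\nu)}\,|(A^\nu)'|\,dt\le\sqrt M\int_0^\delta\sqrt{L(\xi)}\,d\xi .
\]
Together with \eqref{tight} and Lemma~\ref{lem:bound}, this shows that $\E^\nu\to W$ in $L^1(J)$. Monotonicity gives pointwise convergence on $(T,T+\vartheta)$ and forces $\eta=0$. Hence $A=A_s$ with $s=\eta-\vartheta$, and the energy of $u^\nu(t)$ tends to that of $u_s(t)$ for every $t\ne T$.

\step{Step 3. The velocity.}
At times where $A_s=0$, we have $q^\nu=X^\nu/\sqrt{L(A^\nu)}\to0$. By Step 1 and Lemma~\ref{lem:bound}, $u^\nu(t)\to u_s(t)$ almost everywhere for each $t\ne T$. The $L^2$ norms converge by Step 2, so the convergence is strong. The radial component has squared norm $\pi X^2$. It follows that $X^\nu(t)\to X_s(t)$ also where $A_s(t)=0$ and $t>T$.

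\step{Step 4. The dissipation measure.}
By Step 2, the time marginal of $\mu^\nu$ tends to $(1-s_+^2)E_c\delta_T$. It remains to show that $\mu^\nu(\{S\ge\delta,\ t\le\tau\})\to0$ for each $\delta>0$. The radial part contributes $O(\nu/\delta^2)$. For the angular part, take a smooth $\chi(S)\ge0$ that vanishes near zero and equals one on $[\delta,1]$. Multiplying \eqref{pde} by $2\chi U$ gives
\[
8\nu\int_0^1\chi\lambda^2U_S^2\,dS
=-\frac d{dt}\int_0^1\chi\frac{\Gamma^2-\Gamma_0^2}\lambda\,dS
+2q\int_0^1\chi\frac{\Gamma^2-\Gamma_0^2}{\lambda^2}\,dS
-8\nu\int_0^1\chi_S\lambda^2UU_S\,dS .
\]
The terms containing $\Gamma_0$ cancel each other. Integrate over $[0,\tau]$. The first two terms on the right tend to zero by Lemma~\ref{lem:bound}, since $q$ is bounded. The last is $O(\sqrt\nu)$ by \eqref{energy}.
\end{proof}

\section{Flux dynamics near collapse}\label{sec:flux}

Both results of this section compare the work of the centrifugal force with the flux energy $X_*^2$. By Proposition~\ref{prop:comp}, it is enough to identify the limit of a subsequence that converges to some $u_s$. We write $\tau_\nu=\min(t_\nu,\tau)$. We also use a fixed time $t_1<T$ and the number $\delta=A_s(t_1)$, which tends to zero as $t_1\uparrow T$. For small $\nu$ we have $t_1<\tau_\nu$, and
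\begin{equation}\label{t1}
A^\nu(t_1)\to\delta,\qquad X^\nu(t_1)^2\to X_*^2+V(\delta),\qquad Z^\nu(t_1)-X^\nu(t_1)\to0 .
\end{equation}

\subsection{Arrest of the collapse}

Measure the circulation near the cavity by
\[
m_\nu=\sup\{|\Gamma^\nu(t,S)|:0\le t\le\tau,\ 0\le S\le\sqrt\nu\}.
\]

\begin{proposition}\label{prop:arrest}
Assume \eqref{H}, and suppose that $m_\nu=o(\nu^{1/5})$ for every $\tau>T$. Then $u^\nu$ converges to $u_{-\infty}$, and $16\nu^2L(A^\nu(\tau))\to X_*^2$ for every $\tau>T$.
\end{proposition}

\begin{proof}
We show that the centrifugal force does no work in the limit while the cavity is small. Radial friction then accounts for all the dissipation, and $Z$ remains close to $X_*$.

\step{Step 1. Decay of the circulation.}
Suppose that $L$ reaches the value $\nu^{-2/5}$ at a time $t_*<\tau_\nu$. On $[t_*,\tau_\nu]$ we have $0\le q\le\sqrt M\nu^{1/5}$. Set
\[
\varepsilon=M^{-1/4}\nu^{2/5},\qquad d=\varepsilon A,\qquad
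h=\log(S+d)+\frac S{S+d},\qquad w=e^{\varepsilon h/2}.
\]
Then $\varepsilon^2q\le\nu$, and so $dd'\ge-2\nu A$. Direct differentiation gives
\[
h_t=\frac{dd'}{(S+d)^2},\qquad
h_S=\frac1{S+d}+\frac d{(S+d)^2}\le\frac2{S+d},\qquad
h_{SS}\le-\frac1{(S+d)^2}.
\]
For small $\nu$ we have $\varepsilon\le1/4$, and hence
\[
Pw\ge\frac{\varepsilon w}{2(S+d)^2}\bigl(-2\nu A+4\nu\lambda(1-2\varepsilon)\bigr)\ge0,\qquad
w_S(t,0)=\frac{w(t,0)}A .
\]
Also $(S+d)^{\varepsilon/2}\le w\le2\lambda^{\varepsilon/2}$. Since $A(t_*)\ge\exp(-\nu^{-2/5})$, the lower bound gives $w\ge c$ at $t=t_*$. It also gives $w\ge c$ at $S=\sqrt\nu$. Comparison yields
\begin{equation}\label{decay}
|\Gamma|\le Cm_\nu\lambda^{\varepsilon/2}\qquad\text{on }[t_*,\tau_\nu]\times[0,\sqrt\nu].
\end{equation}

\step{Step 2. The centrifugal work.}
Let $F_0=\int_0^{\sqrt\nu}U^2\,dS$. While $L\le\nu^{-2/5}$, use $F_0\le m_\nu^2K$. After $t_*$, estimate \eqref{decay} gives $F_0\le Cm_\nu^2A^{\varepsilon-1}$. Therefore
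\[
\int_0^{\tau_\nu}F_0|A'|\,dt\le m_\nu^2\nu^{-2/5}+Cm_\nu^2\int_0^1\xi^{\varepsilon-1}\,d\xi\le Cm_\nu^2\nu^{-2/5}\longrightarrow0 .
\]
For $S\ge\sqrt\nu$ we have $\Gamma^2\le CS^{2\alpha}$. Hence
\begin{equation}\label{smallwork}
\limsup_{\nu\to0}\int_{t_1}^{\tau_\nu}F|A'|\,dt\le CV_\alpha(\delta).
\end{equation}

\step{Step 3. The rotational dissipation.}
By \eqref{X},
\[
8\nu\int_{t_1}^{\tau_\nu}Kq^2\,dt=X(t_1)^2-X(\tau_\nu)^2-\int_{t_1}^{\tau_\nu}F|A'|\,dt .
\]
Here $X(\tau_\nu)=\max(X(\tau),0)\to0$, because $X_s(\tau)\le0$. Use \eqref{t1} and \eqref{smallwork}, and then let $t_1\uparrow T$. This gives $\liminf8\nu\int_0^\tau Kq^2\,dt\ge X_*^2$. On the other hand, $8\nu\int_0^\tau(Kq^2+G)\,dt$ tends to $(1-s_+^2)X_*^2$. Thus $\nu\int_0^\tau G\,dt\to0$, and \eqref{hardy} gives
\begin{equation}\label{smallF}
\nu\int_0^\tau F\,dt\longrightarrow0 .
\end{equation}

\step{Step 4. The residual radius.}
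After $t_\nu$ we have $FA'\ge0$. For $t_1\le t\le\tau$, equations \eqref{Z}, \eqref{t1}, \eqref{smallwork} and \eqref{smallF} therefore imply
\[
Z(t)^2\ge X_*^2-CV_\alpha(\delta)-o(1).
\]
For small $\delta$, continuity shows that $Z$ stays positive. Since also $Z(\tau)\le Z(t_1)$, letting $t_1\uparrow T$ gives $Z(\tau)\to X_*$. Consequently
\[
4\nu\sqrt{L(A^\nu(\tau))}=Z(\tau)-X(\tau)\longrightarrow X_*-X_s(\tau)\ge X_*>0 .
\]
It follows that $A_s(\tau)=0$, and hence $X_s(\tau)=0$. As $\tau>T$ is arbitrary, $u_s=u_{-\infty}$.
\end{proof}

\subsection{Elastic rebound}

Fix $0<\beta<2/5$, and set $\gamma=\nu^{\beta/2}$. Suppose that $\Gamma_0^\nu=g_0^\nu+f_0^\nu$, where both terms are continuous and, for some $c_0>0$,
\begin{equation}\label{R}
c_0\gamma\min(S/\sqrt\nu,1)\le g_0^\nu\le C(S+\sqrt\nu)^\beta,\qquad |f_0^\nu|\le C(S+\sqrt\nu).
\end{equation}

\begin{proposition}\label{prop:rebound}
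If \eqref{R} holds and $\Gamma_0^\nu$ converges uniformly to an admissible profile, then $u^\nu$ converges to $u_1$.
\end{proposition}

\begin{proof}
Assumption \eqref{H} holds with $\alpha=\beta$. Take $\tau=T+1$. By \eqref{holder}, $|\Gamma|\le C\gamma$ for $S\le\sqrt\nu$. We prove that the circulation at the cavity is comparable to $\gamma$ when $A$ first equals $\nu$, and that it changes by $o(\gamma)$ until $A$ returns to this value.

\step{Step 1. Entrance to the region $A<\nu$.}
For $t_1\le t\le\tau_\nu$ with $A(t)\ge\nu$, equations \eqref{X}, \eqref{raddiss} and \eqref{work} give
\[
0\le X(t_1)^2-X(t)^2\le C\bigl(V_\beta(2\delta)+\gamma^2L(\nu)+\nu\sqrt{L(\nu)}\bigr).
\]
For small $\delta$ and $\nu$, this keeps $X\ge X_*/2$. Thus $A$ reaches $\nu$ at a first time $t_a$, and $0<t_a-t_1\le C\int_0^{2\delta}\sqrt L\,d\xi$. Letting $t_1\uparrow T$, we obtain
\begin{equation}\label{entrance}
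t_a\to T,\qquad X(t_a)\to X_* .
\end{equation}
On $[0,t_a]$ we have $X\ge X_*/2$. With starting time $0$, it follows that $N(t_a)\le C|\log\nu|$ and $I(t_a)\le C|\log\nu|^{3/2}$.

\step{Step 2. The circulation at the entrance.}
Let $g\ge0$ solve \eqref{pde} with the coefficient $A^\nu$ and the datum $g_0^\nu$. Put $y=S/\sqrt\nu$. The function
\[
v=c_0\gamma\bigl(1-e^{4\Lambda t-y}\bigr)
\]
satisfies $Pv\le0$, $v(0,\cdot)\le g_0^\nu$ and $v(t,0)\le0$. For small $\nu$, it also satisfies $v_S-v/\lambda\le0$ at $S=1$. Hence $g\ge v$. In particular, $g\ge c_0\gamma/2$ at $y=y_0:=4\Lambda\tau+2$.

On $0\le y\le y_0$, set
\[
w=\frac{c_0\gamma}2\bigl(1-e^{-\Theta(t)}\cos\kappa y\bigr),\qquad
\kappa=\frac\pi{2y_0},\qquad \Theta(t)=4\kappa^2\int_0^tA\,dt' .
\]
Since $\lambda\ge A$, we have $Pw\le0$. Moreover, $w\le g$ at $t=0$ and at $y=y_0$. The difference $z=w-g$ satisfies $-z_S=g/A\le C\gamma/A$ at $S=0$. Lemma~\ref{lem:layer} with $\varepsilon=\sqrt\nu$ and the bounds of Step 1 give $z\le o(\gamma)$ on $[0,t_a]$. Now $\Theta(t_a)\ge c$, and $|\Gamma-g|\le C\sqrt\nu$ at $S=0$ by \eqref{holder}. Thus
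\begin{equation}\label{k}
c\gamma\le k:=\Gamma(t_a,0)\le C\gamma .
\end{equation}

We also need a bound for $\Gamma_S$. In the variable $y$, equation \eqref{pde} reads $\Gamma_t=4\lambda\Gamma_{yy}$, with $\Gamma_y=\sqrt\nu\,\Gamma/\lambda$ at the endpoints. For $t\le T/2$, the coefficient $\lambda$ is bounded above and below and is Lipschitz in $(t,y)$, uniformly in $\nu$. Local interior and boundary Schauder estimates give $|\Gamma_S(T/2,\cdot)|\le C/\sqrt\nu$.

The derivative $\Gamma_S$ solves $\partial_t\Gamma_S=4\nu(\lambda\Gamma_{SS})_S$. On $[T/2,t_a]$ its boundary values $\Gamma/\lambda$ are bounded by $C\gamma/\nu$. Since $\gamma\ge\sqrt\nu$, the maximum principle yields
\begin{equation}\label{grad}
|\Gamma_S(t_a,\cdot)|\le C_1\gamma/\nu .
\end{equation}

\step{Step 3. Persistence of the circulation.}
Let $t_b$ be the first time after $t_a$ at which $A=\nu$, or put $t_b=\tau$ if there is no such time before $\tau$. From now on, $N$ and $I$ have starting time $t_a$. On $[t_a,t_b]\times[0,\sqrt\nu]$, consider
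\[
z_\pm=\pm(\Gamma-k)-C_1\gamma S/\nu .
\]
These functions solve $Pz_\pm=0$. They are nonpositive at $t=t_a$ by \eqref{grad}, and at $S=\sqrt\nu$ for small $\nu$. Since $A\le\nu$, they satisfy $-\partial_Sz_\pm\le C\gamma/A$ at $S=0$. Put
\[
\rho=\nu/\gamma^5=\nu^{1-5\beta/2}\longrightarrow0,\qquad Q(t)=\gamma^2N(t)+\gamma^3I(t).
\]
Apply Lemma~\ref{lem:layer} with $\varepsilon=\gamma^2\sqrt\rho$, so that $\nu/\varepsilon=\gamma^3\sqrt\rho$. We obtain
\begin{equation}\label{persist}
|\Gamma(t,S)-k|\le C_1\gamma S/\nu+C\gamma\sqrt\rho\,(1+Q(t)).
\end{equation}

Suppose that $Q\le\rho^{-1/4}$ on $[t_a,t]$. Then \eqref{k} and \eqref{persist} give $\Gamma\ge k/2$ for $S\le cA$. Hence $F\ge c\gamma^2/A$ on this interval. While $A$ decreases, \eqref{X} implies $c\gamma^2\log(\nu/A)\le X(t_a)^2$. Since $A$ has at most one turning point,
\begin{equation}\label{depth}
N\le C\gamma^{-2},\qquad L\le C\gamma^{-2}.
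\end{equation}
Now \eqref{Z} gives $Z'\le-c\gamma^3/A$. As $-\sqrt M\le Z\le Z(0)\le C$, we find $I\le C\gamma^{-3}$.

Thus $Q\le C$, which improves the assumed bound for small $\nu$. By continuity, these estimates hold on all of $[t_a,t_b]$. In particular, $t_b-t_a\le\nu I(t_b)\le C\nu/\gamma^3\to0$. Therefore $t_b\to T$, $A(t_b)=\nu$ and $t_b\ge t_\nu$.

\step{Step 4. Return of the flux energy.}
Suppose that $A\le\nu^2$. By \eqref{persist}, $\Gamma=k+o(\gamma)$ for $S\le\nu^{3/2}$. The range $S\ge\nu^{3/2}$ contributes at most $C\sqrt\nu=o(\gamma^2)$ to $AF$. Hence, uniformly at these times,
\[
F=\frac{k^2+o(\gamma^2)}A .
\]
The set $\{t\in[t_a,t_b]:A\le\nu^2\}$ is empty or is an interval with the same value of $A$ at both ends. The integral of $k^2A'/A$ over it vanishes. By \eqref{depth}, the error contributes $o(\gamma^2)N=o(1)$ to $\int FA'\,dt$. By \eqref{work}, the times with $\nu^2\le A\le\nu$ contribute at most $C(V_\beta(\nu)+\gamma^2L(\nu^2))=o(1)$. Finally, \eqref{raddiss} and \eqref{depth} give $\nu\int_{t_a}^{t_b}Kq^2\,dt\le C\nu/\gamma\to0$.

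It follows from \eqref{X} and \eqref{entrance} that $X(t_b)\to-X_*$. For $t\ge t_b$ we have $q\le0$, so \eqref{X} and \eqref{raddiss} give
\[
X(t)^2\ge X(t_b)^2-8\nu\sqrt{ML(\nu)} .
\]
Consequently $X_s(t)\le-X_*$ for $T<t\le\tau$. Letting $t\downarrow T$ proves that $s=1$.
\end{proof}

\section{Selection and generic limits}\label{sec:end}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Part (i) is Proposition~\ref{prop:comp}. We deduce the other parts from the two criteria of Section~\ref{sec:flux}.

\step{Step 1. Selection above the threshold.}
Suppose that $\Gamma_0=o(S^{2/5})$ and $\|\Gamma_0^\nu-\Gamma_0\|_\infty=o(\nu^{1/5})$. For every $\zeta>0$ and all small $\nu$,
\[
|\Gamma_0^\nu|\le\zeta(S+\sqrt\nu)^{2/5}+C_\zeta(S+\sqrt\nu).
\]
By truncation, write $\Gamma_0^\nu$ as a sum of two continuous functions bounded by these two terms. Apply \eqref{holder} to each of them, with the same coefficient $A^\nu$. This gives $m_\nu\le C\zeta\nu^{1/5}+CC_\zeta\sqrt\nu$, and hence $m_\nu=o(\nu^{1/5})$.

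Proposition~\ref{prop:arrest} proves convergence to $u_{-\infty}$. It also proves \eqref{anomaly}, because $L=2\log(1/a)+o(1)$ and $X_*^2=2E_c/\pi$. This includes the first assertion of (iv).

\step{Step 2. The Besov bound.}
If $\Gamma_0\equiv0$, then $u^\nu(t,x)=(q/a)H(x/a)$, where $H(x)=-x|x|^{-2}\mathbf 1_{\{1<|x|<R\}}$ for some $R>1$. Uniformly in $R$,
\[
\|H\|_{L^3}^3\le2\pi,\qquad \|H(\cdot+\xi)-H\|_{L^3}^3\le C\min(|\xi|,1).
\]
Indeed, for $|\xi|\le1$ each jump contributes $O(|\xi|)$ and the smooth part contributes $O(|\xi|^3)$. Scaling gives $\|u^\nu(t)\|^3_{B^\sigma_{3,\infty}}\le C|q|^3A^{-(1+3\sigma)/2}$. Since $q$ is bounded and $A$ is monotone,
\[
\int_0^\tau\|u^\nu\|^3_{B^\sigma_{3,\infty}}\,dt\le C\int_0^\Lambda\xi^{-(1+3\sigma)/2}\,d\xi<\infty
\]
for $\sigma<1/3$. This completes (ii).

\step{Step 3. A scalar parameter for the limits.}
Define
\[
\Phi^\nu(\Gamma_0)=\int_0^\infty e^{-t}A^\nu(t)\,dt,\qquad
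\Phi_s(\Gamma_0)=\int_0^\infty e^{-t}A_s(t)\,dt .
\]
By \eqref{growth}, the integrands are bounded by $C(1+t)^2e^{-t}$, locally uniformly in the data. Thus $\Phi^\nu(\Gamma_0)$ is continuous in $(\nu,\Gamma_0)$, and convergence of $u^\nu$ to $u_s$ implies $\Phi^\nu\to\Phi_s$.

By \eqref{As}, $A_s(t)$ is nondecreasing in $s$. Hence $\Phi_{-\infty}\le\Phi_s\le\Phi_1$, and the value $\Phi_s$ determines $u_s$. Proposition~\ref{prop:comp} now gives the converse: under \eqref{H}, if $\Phi^\nu(\Gamma_0^\nu)\to\Phi_s(\Gamma_0)$ along a sequence, then $u^\nu$ converges to $u_s$ along that sequence. If $\Gamma_0\not\equiv0$, different values of $s$ give different flows.

\step{Step 4. Generic profiles.}
Fix $0<\alpha<\beta<2/5$. The function $V$ depends continuously on $\Gamma_0\in\mathcal X_\alpha$, uniformly on $[0,\infty)$. Since
\[
A_1(t)=\mathcal T_1^{-1}(|t-T|),\qquad A_{-\infty}(t)=\mathcal T_1^{-1}\bigl((T-t)_+\bigr),
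\]
both $\Phi_1$ and $\Phi_{-\infty}$ are continuous on $\mathcal U_\alpha$. For $n\ge1$ and $j\in\{-\infty,1\}$, the set
\[
\mathcal O_{n,j}=\bigl\{\Gamma_0\in\mathcal U_\alpha:\ |\Phi^\nu(\Gamma_0)-\Phi_j(\Gamma_0)|<1/n\ \text{ for some }0<\nu<1/n\bigr\}
\]
is therefore open.

By Step 1, $\mathcal O_{n,-\infty}$ contains every smooth admissible profile $f$, so it is dense. For such $f$ and small $\kappa>0$, the profile $f+\kappa S^\beta$ belongs to $\mathcal U_\alpha$. It satisfies \eqref{R} with $g_0^\nu=\kappa S^\beta$ and $f_0^\nu=f$. By Proposition~\ref{prop:rebound}, it lies in $\mathcal O_{n,1}$, which is thus also dense. Baire's theorem shows that the intersection of all these sets, with the zero profile removed, is a dense $G_\delta$ subset of $\mathcal U_\alpha$.

Take $\Gamma_0$ in this subset and $s\in[-\infty,1]$. For each $n$, the continuous function $\nu\mapsto\Phi^\nu(\Gamma_0)$ on $(0,1/n)$ comes within $1/n$ of both $\Phi_{-\infty}$ and $\Phi_1$. By the intermediate value theorem, it comes within $1/n$ of $\Phi_s$ at some $\nu_n<1/n$. Step 3 shows that $u^{\nu_n}$ converges to $u_s$. This proves (iii).

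\step{Step 5. Small perturbations.}
Let $\Gamma_0$ be Lipschitz and admissible, and fix $0<\beta<2/5$. By Step 1, $\Phi^\nu(\Gamma_0)\to\Phi_{-\infty}(\Gamma_0)$. Proposition~\ref{prop:rebound}, with $g_0^\nu=\nu^{\beta/2}$ and $f_0^\nu=\Gamma_0$, gives $\Phi^\nu(\Gamma_0+\nu^{\beta/2})\to\Phi_1(\Gamma_0)$.

Choose $c_\nu\in[0,\nu^{\beta/2}]$ to minimize $|\Phi^\nu(\Gamma_0+c_\nu)-\Phi_s(\Gamma_0)|$. By the intermediate value theorem, this minimum tends to zero. The profiles $\Gamma_0+c_\nu$ satisfy \eqref{H} with $\alpha=\beta$, so Step 3 proves the second assertion of (iv).
\end{proof}

\end{document}
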